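\documentclass[11pt,a4paper]{amsart}

\usepackage{amssymb,amsthm,amsmath}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem*{notation}{Notation}
\newtheorem{example}[thm]{Example}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\partial}

\title[DEFORMATIONS WITH CONSTANT MILNOR NUMBER]{EVERY DEFORMATION WITH CONSTANT MILNOR NUMBER IS A SUMMAND OF A LINEAR ONE}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
Every $\mu$-constant family of isolated hypersurface singularities becomes part of a
linear $\mu$-constant family after the Thom--Sebastiani addition of a Whitney
equisingular family and a change of coordinates. The sum is therefore $(c)$-regular for
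an explicit plurisubharmonic control function, with no non-degeneracy hypothesis. For
families that are rational in the parameter it suffices to add a quadratic form. In
general it does not.
\end{abstract}

\maketitle

Let $f\colon(\C^n,0)\to(\C,0)$ be a holomorphic germ with an isolated critical point,
and let $\mu(f)=\dim\mathcal O_n/J(f)$ be its Milnor number. A holomorphic deformation
$F(z,t)=F_t(z)$ of $f$, with $F_t(0)=0$, is \emph{$\mu$-constant} if
$\mu(F_t)=\mu(f)$ for small $t$. Such a family has constant topological type, by
L\^e--Ramanujam \cite{LR} for $n\neq3$ and by the recent preprint \cite{OAI} for $n=3$.
It has constant multiplicity, by Fern\'andez de Bobadilla and Pe{\l}ka \cite{FP}. These
theorems work around a basic difficulty without removing it: the Milnor radius of $F_t$
may tend to zero with $t$. For this reason, as explained in the introduction of
\cite{FP}, it is hard to compare the contact links of $F_0$ and $F_t$.

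The difficulty disappears if one finds holomorphic functions $g_i$ such that the small
levels of $\rho=\sum|g_i|^2$ are transverse to all the hypersurfaces $F_t^{-1}(0)$. We
call such a $\rho$ a \emph{holomorphic control function}. Abderrahmane \cite{Ab}
constructed one for Newton non-degenerate $\mu$-constant families, taking as $g_i$ the
monomials at the vertices of the Newton polyhedron. These families were later shown to
admit simultaneous embedded resolutions \cite{LMS}. Abderrahmane's proof builds on
Parusi\'nski's treatment \cite{Pa} of the families $f+tg$. It uses non-degeneracy only to
place $F$ inside an affine space of germs on which $\mu$ is constant near $f$. He notes
that it does not apply to Altmann's degenerate family \cite{Al}.

One may hope to remove the degeneracy by adding variables. Arnold asked whether every
singularity becomes non-degenerate after adding a quadratic form in new variables.
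Stevens \cite{St} described a method that often achieves this, but McLean and Smith
\cite{MS} proved that it is not always possible.

We show that the property that is really needed, linearity, can always be achieved
(Theorem \ref{main}). The price is that we add a Whitney equisingular family, and not
only a quadratic form. We also show that a quadratic form does not suffice in general
(Theorem \ref{sharp}). We first give a criterion for Bekka's $(c)$-regularity \cite{Be}
(Theorem \ref{criterion}). Next we make the family polynomial in its parameters by taking
a trace, and then linear by realizing its coefficients as matrix resolvents. Our results
concern the sum. We do not obtain a holomorphic control function for $F$ itself
(Remark \ref{limits}).

\begin{notation}
We write $\p_xG$ for the holomorphic differential of $G$ in the variables $x$, and $\m$
for the ideal generated by the space variables, that is, all variables other than the
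parameters. For non-negative functions, $\varphi\lesssim\psi$ means that
$\varphi\le C\psi$ near the point considered, and $\varphi\ll\psi$ means that
$\varphi/\psi$ tends to $0$. The transpose of a matrix $M$ is $M^T$.
\end{notation}

\section{Thom--Sebastiani sums, main results}

Two families $F(z,t)$ and $F'(z,t)$ are \emph{equivalent} if
$F'(z,t)=F(\varphi_t(z),t)$, where the $\varphi_t$ are biholomorphic germs that fix the
origin and depend holomorphically on $t$. The \emph{Thom--Sebastiani sum} of two
families in separate variables is
$$
(F\oplus H)(z,w,t)=F(z,t)+H(w,t).
$$
Its Milnor number is $\mu(F_t)\mu(H_t)$. A \emph{linear $\mu$-constant family} is a family
$$
G(x,\tau)=g(x)+\tau_1g_1(x)+\dots+\tau_sg_s(x)
$$
whose Milnor number at $x=0$ is finite and is the same for \emph{all} $\tau$ near
$0\in\C^s$.

A family $H$ is \emph{$\mu^*$-constant} if the Milnor numbers of its general linear
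sections of all dimensions are constant. By Teissier \cite{Te1,Te2} and
Brian\c con--Speder \cite{BS}, this is equivalent to Whitney equisingularity, and also to
\begin{equation}\label{whitney}
|\p_tH|\lesssim|w|\,|\p_wH|.
\end{equation}
In particular, a Thom--Sebastiani sum of $\mu^*$-constant families is $\mu^*$-constant.

\begin{thm}\label{main}
Let $F\colon(\C^n\times\C,0)\to(\C,0)$ be any holomorphic $\mu$-constant deformation of
an isolated singularity. Then there exist a $\mu^*$-constant family $H$, a linear
$\mu$-constant family
$$
G(x,\tau)=g(x)+\tau_1q_1(x)+\dots+\tau_sq_s(x),\qquad x\in\C^N,
$$
where $g$ is a polynomial and the $q_i$ are quadratic forms, and a holomorphic arc
$c\colon(\C,0)\to(\C^s,0)$, such that $F\oplus H$ is equivalent to $G(x,c(t))$.

If the Taylor coefficients of $F_t$ are rational functions of $t$, then one can take for
$H$ a fixed non-degenerate quadratic form, with $s=1$ and $c(t)=t$.
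\end{thm}

\begin{cor}\label{control}
In the coordinates $x$ of Theorem \ref{main}, let $V_t$ be the zero set of
$(F\oplus H)_t$, and put
$$
\rho(x)=|q_1(x)|^2+\dots+|q_s(x)|^2+|x|^{2k},\qquad k\ge\mu(g)+2.
$$
Then the following hold.
\begin{enumerate}
\item[(i)] The family $V_t$ is $(c)$-regular along the $t$-axis for the control
function $\rho$.
\item[(ii)] There are $\epsilon,\delta>0$ such that $\rho$ has no critical point on
$V_t\cap\{0<\rho\le\epsilon\}$ for $|t|<\delta$.
\item[(iii)] The embedded contact type of the link of $V_t$ does not depend on $t$.
\end{enumerate}
\end{cor}

\begin{thm}\label{sharp}
There is a $\mu$-constant family $F$ in three variables with the following property. For
no non-degenerate quadratic form $Q$ is $F\oplus Q$ equivalent to the restriction of a
linear $\mu$-constant family to an arc through $\tau=0$.
\end{thm}

\section{Criterion for $(c)$-regularity}

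Let $X$ and $Y$ be disjoint submanifolds of a manifold, with $Y\subset\overline X$, and
let $\rho\geq0$ be a smooth function with $\rho^{-1}(0)=Y$. The pair $(X,Y)$ is
\emph{$(c)$-regular} for $\rho$ if, whenever $x_i\in X$ tends to $y\in Y$, every limit of
the spaces $T_{x_i}X\cap\operatorname{Ker}d\rho(x_i)$ contains $T_yY$. For a family of
hypersurfaces, $Y$ is the parameter axis and $X$ is the rest of the zero set.

The following theorem is the argument of Parusi\'nski \cite{Pa}, in the form given to it
in \cite{Ab}, with the monomials replaced by arbitrary functions. We include the proof
for completeness.

\begin{thm}\label{criterion}
Let $G=g+\sum\tau_ig_i$ be a linear $\mu$-constant family. Suppose that the origin is an
isolated common zero of $g_1,\dots,g_s$, and put $\rho=\sum|g_i|^2$. Then, for every small
$\tau^0$,
\begin{equation}\label{ineq}
\sqrt\rho\ \ll\ \inf_{\eta\in\C}|\p_xG+\eta\,\p_x\rho|
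\quad\text{as }(x,\tau)\to(0,\tau^0),\quad G(x,\tau)=0,\quad x\ne0.
\end{equation}
Consequently the restriction of $G$ to any holomorphic arc $\tau=c(t)$ through $0$ is
$(c)$-regular for $\rho$.
\end{thm}

\begin{proof}
By the curve selection lemma, $\p_x\rho\ne0$ for small $x\neq0$. By the theorem of
L\^e--Saito and Teissier \cite{LS,Te1} (see \cite{Gr} for several parameters),
$\mu$-constancy gives
\begin{equation}\label{thom}
\sqrt\rho=|\p_\tau G|\ll|\p_xG|\quad\text{as }(x,\tau)\to(0,\tau^0).
\end{equation}
Here $(x,\tau)$ need not lie on $G^{-1}(0)$.

Suppose that \eqref{ineq} fails. The curve selection lemma then gives a real analytic
arc $(x(r),\tau(r))$ in $G^{-1}(0)$, starting at $(0,\tau^0)$ and with $x(r)\neq0$ for
$r>0$, along which
\begin{equation}\label{bad}
|\p_xG+\eta\,\p_x\rho|\lesssim\sqrt\rho .
\end{equation}
We take for $\eta=\eta(r)$ the minimizing value, which is meromorphic in $r$. There are
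two cases.

In the first case, $\eta\sqrt\rho\to0$. Put $\tilde\tau_i=\tau_i+\eta\overline{g_i(x)}$,
so that $\tilde\tau\to\tau^0$. Since $\p_x\rho=\sum\overline{g_i}\,\p_xg_i$ and $G$ is
affine in $\tau$, the left side of \eqref{bad} equals $|\p_xG(x,\tilde\tau)|$. This
contradicts \eqref{thom}.

In the second case, $|\eta|\sqrt\rho\gtrsim1$. Differentiating $G=0$ along the arc gives
$$
|\p_xG\cdot x'|=\Big|\sum g_i\tau_i'\Big|\lesssim\sqrt\rho .
$$
On the other hand, $2|\p_x\rho\cdot x'|\ge|d\rho/dr|\gtrsim\rho/r$. Hence
$|(\p_xG+\eta\,\p_x\rho)\cdot x'|\gtrsim\sqrt\rho/r$. Since $x'$ is bounded, this
contradicts \eqref{bad}. Thus \eqref{ineq} holds.

Let $\xi$ be the component of the vector $\overline{\p_xG}$ orthogonal to
$\overline{\p_x\rho}$. Its length is the infimum in \eqref{ineq}, and
$\p_xG\cdot\xi=|\xi|^2$, $\p_x\rho\cdot\xi=0$. Along $\tau=c(t)$, the vector
$$
\frac{\p}{\p t}-\Big(\sum c_i'(t)g_i(x)\Big)\frac{\xi}{|\xi|^2}
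$$
and its complex multiples are therefore tangent to the zero set and to the levels of
$\rho$. By \eqref{ineq} this vector tends to $\p/\p t$ at the $t$-axis. This proves
$(c)$-regularity.
\end{proof}

\section{Proofs of the theorems}

We first reduce to a family induced from an algebraic one.

\begin{lem}\label{algebraic}
Let $F$ be $\mu$-constant, with Milnor number $\mu$.
\begin{enumerate}
\item[(i)] $F$ is equivalent to the family of its $(\mu+1)$-jets in $z$.
\item[(ii)] There are a smooth irreducible affine variety $B$, a polynomial
$\mathcal F(z,b)\in\C[B][z]$ and a holomorphic arc $\gamma\colon(\C,0)\to B$ such that
$F$ is equivalent to $\mathcal F(z,\gamma(t))$, and such that $\mathcal F(\cdot,b)$ lies
in $\m^2$ and has Milnor number $\mu$ for every $b\in B$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) This is finite determinacy with parameters. Let $J\subset\C\{z,t\}$ be generated by
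the $\p F/\p z_i$. The quotient $\C\{z,t\}/J$ is free of rank $\mu$ over $\C\{t\}$. By
$\mu$-constancy all its fibres are supported at $z=0$, so $\m^\mu\subset J$.

Let $R\in\m^{\mu+2}$ be the difference between $F$ and its jet. The derivatives
$\p R/\p z_i$ lie in $\m J$. By Nakayama's lemma, the $z$-derivatives of $F-\lambda R$
generate $J$ near every value of $\lambda$. Since $R\in\m^2J$, we can solve
$\zeta(F-\lambda R)=R$, locally in $\lambda$, for a holomorphic vector field $\zeta$ in
the variables $z$ with coefficients in $\m^2$. Integrating $\p/\p\lambda+\zeta$ over
$0\le\lambda\le1$ gives the equivalence.

(ii) The polynomials in $\m^2$ of degree at most $\mu+1$ with Milnor number $\mu$ form a
locally closed algebraic set $S$. The jets of the $F_t$ define an arc in $S$. Its Zariski
closure $Z$ in $S$ is irreducible. Take a resolution of singularities of $Z$ that is an
isomorphism over the smooth locus. The arc is not contained in the singular locus of
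$Z$, so by properness it lifts to an arc $\gamma$ in the resolution. Let $B$ be an affine
neighbourhood of $\gamma(0)$, and let $\mathcal F$ be the pull-back of the tautological
family.
\end{proof}

The variety $B$ need not contain any rational curve. The next lemma replaces it by an
affine space, by Weil restriction along a general projection.

\begin{lem}\label{trace}
Let $F$ be $\mu$-constant. There are a $\mu^*$-constant family $H'$, a polynomial
$P(y,\tau)\in\m^2$ whose Milnor number at $y=0$ is constant for $\tau$ near $0\in\C^s$, and
a holomorphic arc $c\colon(\C,0)\to(\C^s,0)$, such that $F\oplus H'$ is equivalent to
$P(y,c(t))$. The family $H'$ may have no variables.
\end{lem}

\begin{proof}
Take $B$, $\mathcal F$ and $\gamma$ from Lemma \ref{algebraic}, and put $s=\dim B$ and
$p_1=\gamma(0)$. If $s=0$ there is nothing to prove. By semicontinuity,
$\mu^*(\mathcal F(\cdot,b))$ is constant on a dense Zariski open set $B^\circ\subset B$.

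Embed $B$ as a closed subvariety of some $\C^L$, with $p_1$ at the origin. Let
$\pi\colon B\to\C^s$ be the restriction of a general linear map. Then $\pi$ is finite, by
Noether normalization, and it is \'etale at $p_1$. The linear forms have no base point on
$B\setminus\{p_1\}$, and $\dim(B\setminus B^\circ)<s$. By Bertini's theorem, the other
points $p_2,\dots,p_r$ of $\pi^{-1}(0)$ therefore lie in $B^\circ$, and $\pi$ is \'etale
at them. Thus, for small $\tau$,
$$
\pi^{-1}(\tau)=\{b_1(\tau),\dots,b_r(\tau)\},
$$
where the $b_j$ are holomorphic and $b_j(0)=p_j$.

Choose $e_1,\dots,e_r\in\C[B]$ with $e_i(p_j)=\delta_{ij}$. For
$y=(y_1,\dots,y_r)\in(\C^n)^r$ put
\begin{equation}\label{P}
P(y,\tau)=\sum_{j=1}^r\mathcal F\Big(\sum_{i=1}^re_i(b_j(\tau))\,y_i,\ b_j(\tau)\Big).
\end{equation}
This is a polynomial in $y$. Each of its coefficients is the trace from $\C(B)$ to
$\C(\tau)$ of an element of $\C[B]$. Since $\C[B]$ is integral over the normal ring
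$\C[\tau]$, these traces are polynomials in $\tau$.

The matrix $(e_i(b_j(\tau)))$ is the identity at $\tau=0$. Hence
$z^{(j)}=\sum_ie_i(b_j(\tau))y_i$ is a linear change of coordinates, holomorphic in
$\tau$, and in the new coordinates
$$
P=\mathcal F(z^{(1)},b_1(\tau))+\dots+\mathcal F(z^{(r)},b_r(\tau)).
$$
So $P(\cdot,\tau)$ has Milnor number $\mu^r$ for all small $\tau$.

Finally put $c=\pi\circ\gamma$. Then $b_1(c(t))=\gamma(t)$, so along $c$ the first
summand is equivalent to $F$. For $j\ge2$ the arc $b_j(c(t))$ lies in $B^\circ$, so the
$j$-th summand is $\mu^*$-constant. Let $H'$ be the sum of these summands. It is
$\mu^*$-constant by \eqref{whitney}.
\end{proof}

To pass from polynomial to linear dependence on $\tau$ we use a standard fact from the
realization theory of rational functions (see, for instance, \cite{HMV}).

\begin{lem}\label{realization}
Let $R(\tau)$ be a rational function on $\C^s$ that is regular at $0$. Then
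$$
R(\tau)=\alpha^TM(\tau)^{-1}\beta ,
$$
where $\alpha,\beta$ are constant vectors, the entries of the square matrix $M(\tau)$ are
affine functions of $\tau$, and $M(0)$ is invertible.
\end{lem}

\begin{proof}
Constants have this form. So does $\tau_i$, which is the upper right entry of the inverse
of $\left(\begin{smallmatrix}1&-\tau_i\\0&1\end{smallmatrix}\right)$. Suppose that
$R_j=\alpha_j^TM_j^{-1}\beta_j$ for $j=1,2$, and consider the matrices
$$
\begin{pmatrix}M_1&0\\0&M_2\end{pmatrix},\qquad
\begin{pmatrix}M_1&-\beta_1\alpha_2^T\\0&M_2\end{pmatrix},\qquad
\begin{pmatrix}M_1&\beta_1\\\alpha_1^T&0\end{pmatrix}.
$$
The first gives $R_1+R_2$, with $\alpha=(\alpha_1,\alpha_2)$ and
$\beta=(\beta_1,\beta_2)$. The second gives $R_1R_2$, with $\alpha=(\alpha_1,0)$ and
$\beta=(0,\beta_2)$. If $R_1(0)\neq0$, the third is invertible at $0$, and the lower right
entry of its inverse is $-1/R_1$. These operations generate all rational functions
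regular at $0$.
\end{proof}

\begin{lem}\label{linear}
Let $P(y,\tau)=\sum_{|\nu|\ge2}R_\nu(\tau)y^\nu$ be a finite sum, where the $R_\nu$ are
rational and regular at $0$. Then there is a non-degenerate quadratic form $Q$ such that
$P\oplus Q$ is equivalent, as a family over $(\C^s,0)$, to $g+\sum\tau_iq_i$, where $g$ is
a polynomial and the $q_i$ are quadratic forms.
\end{lem}

\begin{proof}
We lower the degree by adding hyperbolic pairs of variables, as in \cite{St}, but here it
is the degree in the parameters that is lowered. Since $|\nu|\ge2$, we can write
$y^\nu=a_\nu(y)b_\nu(y)$ with monomials $a_\nu,b_\nu\in\m$. Write
$R_\nu=\alpha_\nu^TM_\nu^{-1}\beta_\nu$ by Lemma \ref{realization}. Take new vector
variables $u_\nu,v_\nu$ of the size of $M_\nu$, and put
\begin{equation}\label{G}
G(y,u,v,\tau)=\sum_\nu\Big(u_\nu^TM_\nu(\tau)v_\nu+a_\nu(y)\,\alpha_\nu^Tv_\nu
-b_\nu(y)\,u_\nu^T\beta_\nu\Big).
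\end{equation}
This has the required form, because $M_\nu$ is affine in $\tau$. Now set
$$
u_\nu'=u_\nu+a_\nu\,(M_\nu^T)^{-1}\alpha_\nu,\qquad v_\nu'=M_\nu v_\nu-b_\nu\beta_\nu .
$$
The map $(y,u,v)\mapsto(y,u',v')$ is biholomorphic and depends holomorphically on $\tau$
near $0$. It fixes the origin because $a_\nu,b_\nu\in\m$. Expanding the product shows that
the $\nu$-th term of \eqref{G} equals $(u_\nu')^Tv_\nu'+R_\nu(\tau)y^\nu$. Hence
$G=P+\sum_\nu(u_\nu')^Tv_\nu'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $H'$, $P$ and $c$ from Lemma \ref{trace}, and apply Lemma \ref{linear} to $P$. The
resulting family $G$ is equivalent to $P\oplus Q$ over a full neighbourhood of
$0\in\C^s$, so it is a linear $\mu$-constant family. Put $H=H'\oplus Q$. This family is
$\mu^*$-constant, and $F\oplus H$ is equivalent to $G(x,c(t))$.

If the Taylor coefficients of $F_t$ are rational in $t$, we apply Lemma \ref{linear}
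directly to the family of jets in Lemma \ref{algebraic}(i), with $\tau=t$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{control}]
Write $|x|^{2k}=\sum_{|\nu|=k}|\kappa_\nu x^\nu|^2$ with constants $\kappa_\nu>0$. For
small $\tau$ the germ $G(\cdot,\tau)$ is $(\mu(g)+1)$-determined. Hence
$$
g+\sum\tau_iq_i+\sum_{|\nu|=k}\lambda_\nu\kappa_\nu x^\nu
$$
is again a linear $\mu$-constant family. Theorem \ref{criterion} applies to it, with the
function $\rho$ of the statement and the arc $(c(t),0)$. This gives (i). By \eqref{ineq},
$\p_xG$ and $\p_x\rho$ are linearly independent at all points of $V_t\setminus\{0\}$ with
$(x,t)$ near $(0,0)$. This gives (ii).

The function $\rho$ is strictly plurisubharmonic away from the origin. By (ii), for
$0<\epsilon'\le\epsilon$ and $|t|<\delta$, the sets $V_t\cap\{\rho=\epsilon'\}$ form a smooth
family of compact contact submanifolds of the contact manifolds $\{\rho=\epsilon'\}$.
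Gray's theorem and the isotopy extension theorem for contact submanifolds \cite{Ge} show
that all these pairs are contactomorphic.

It remains to compare $\rho$ with $|x|^2$ for a fixed $t$. Both functions increase strictly
along any analytic arc leaving the origin. By the curve selection lemma, there is
therefore a punctured neighbourhood of the origin in which no function
$(1-\lambda)\rho+\lambda|x|^2$, $0\le\lambda\le1$, has a critical point, either on $\C^N$ or
on $V_t$. These functions are strictly plurisubharmonic there. So the same two theorems
identify our pair with the usual link in a small round sphere. This proves (iii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
The obstruction is the absence of rational curves in a moduli space, as in \cite{MS}. We
use Luengo's superisolated singularities \cite{Lu}. Suppose that $f=f_d+f_{d+1}+\cdots$ is a
germ in three variables, that the curve $C=\{f_d=0\}\subset\PP^2$ is reduced, and that
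$f_{d+1}$ does not vanish at any singular point of $C$. Then
\begin{equation}\label{sis}
\mu(f)=(d-1)^3+\sum_{p\in C}\mu(C,p).
\end{equation}

\emph{The family.} Let $(\xi(t),\eta(t))$ be a local parametrization of the elliptic curve
$\eta^2=\xi^3+1$ near a general point. Mark five points on a line in $\PP^2$, with
coordinates $0,1,\infty,\xi(t),\eta(t)$. Von Staudt's constructions for sums and products
(see \cite{LV}) extend this to a line arrangement $\mathcal A_t$, whose incidences do not
depend on $t$ and force the relation $\eta^2=\xi^3+1$ between the two cross-ratios of the
marked points. Add general lines through the marked points, so that the multiplicities of
these five points are pairwise distinct and larger than those of all other points.

Let $\ell_{1,t},\dots,\ell_{d,t}$ be equations of the lines, holomorphic in $t$, and let
$\ell$ be a general linear form. By \eqref{sis}, the family
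$$
F_t=\ell_{1,t}\cdots\ell_{d,t}+\ell^{d+1}
$$
is $\mu$-constant. The pair $(\xi(t),\eta(t))$ is an invariant of the right equivalence
class of $F_t$, because the marked points of the tangent cone are recognized by their
multiplicities.

\emph{Splitting off the quadratic part.} Suppose that $F\oplus Q$ is equivalent to
$G(x,c(t))$, where $G$ is a linear $\mu$-constant family. Then $G(\cdot,0)$ has corank
three. Choose linear coordinates $x=(z,w)$, with $z\in\C^3$, in which its Hessian with
respect to $w$ is invertible. Solve $\p_wG=0$ for $w=w(z,\tau)$, and put
$$
F'_\tau(z)=G(z,w(z,\tau),\tau).
$$
The Taylor coefficients of $G$ are affine in $\tau$. Solving order by order shows that
those of $F'_\tau$ are rational in $\tau$.

By the splitting lemma, $F'$ is $\mu$-constant. Stably equivalent germs in the same number
of variables are right equivalent \cite{AGV}, so $F'_{c(t)}$ is right equivalent to $F_t$.
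By the equimultiplicity theorem \cite{FP}, $F'_\tau$ has multiplicity $d$ for all small
$\tau$. Let $C_\tau\subset\PP^2$ be its projectivized tangent cone.

\emph{The curves $C_\tau$ are line arrangements.} The hypotheses of \eqref{sis} are open,
so the total Milnor number of $C_\tau$ is constant. By semicontinuity, it is constant near
each singular point of $C_0$. By the non-splitting theorem of Gabrielov, Lazzeri and L\^e
(see \cite{Le}), each such point deforms to a single singular point with the same Milnor
number. By \cite{LR} this is again an ordinary point of the same multiplicity.

The normalization of a plane curve of degree $d$ with only ordinary singular points, of
multiplicities $m_i$, has Euler characteristic $3d-d^2+\sum m_i(m_i-1)$. This number is $2d$
for $C_0$, and hence for $C_\tau$. Each component contributes at most $2$, so $C_\tau$
consists of $d$ lines. They are close to the lines of $C_0$, and therefore have the same
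incidences.

\emph{Conclusion.} The coefficients of $C_\tau$ are rational in $\tau$. Each marked point is
the unique point of $C_\tau$ of its multiplicity, so it also depends rationally on $\tau$.
The two cross-ratios thus define a rational map from $\C^s$ to the elliptic curve, and such
a map is constant. But along the arc $c$ it equals $(\xi(t),\eta(t))$, which is not
constant. This contradiction proves the theorem.
\end{proof}

\begin{rem}\label{limits}
The coordinate changes above mix the variables of $F$ with the new ones. Regularity of
$\rho$ on the zero set of $F\oplus H$ therefore does not pass to the zero set of $F$. We have
not proved that every $\mu$-constant family has a holomorphic control function, or
contactomorphic links, in its original variables. Nor does Theorem \ref{main} give a new
proof of equimultiplicity, since $G$ has multiplicity two.
\end{rem}

We end with two examples.

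\begin{example}
Altmann's family \cite{Al}, which lies outside the scope of \cite{Ab}, can be written
$$
F_t=x^5+y^6+z^5+y\,(yz+tx^2)^2,\qquad\mu(F_t)=68.
$$
Here one hyperbolic pair is enough, if the coefficient of $t$ is not required to be
quadratic. Put
$$
G_t=x^5+y^6+z^5+yv^2+u(v-yz)-t\,ux^2 .
$$
With $v'=v-yz-tx^2$ and $u'=u+y(v+yz+tx^2)$ we have $G_t=F_t+u'v'$. So $G$ is a linear
$\mu$-constant family. As in Corollary \ref{control}, it is $(c)$-regular for
$$
\rho=|ux^2|^2+|(x,y,z,u,v)|^{140}.
$$
\end{example}

\begin{example}
Let $F_t=f_0+tf_1+t^2f_2$ be any quadratic $\mu$-constant family. Write
$f_2=\sum_{i=1}^nz_ih_i$ with $h_i\in\m$. Then
$$
f_0+\sum u_iv_i+t\Big(f_1+\sum(z_iv_i-h_iu_i)\Big)
=F_t+\sum(u_i+tz_i)(v_i-th_i).
$$
Thus $F$ becomes a family of the type $f+tg$ studied in \cite{Pa} after adding $2n$
squares.
\end{example}

\end{document}
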